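\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{thmUniv}{Theorem}
\renewcommand{\thethmUniv}{\Alph{thmUniv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\exc}{exc}

\title{Signs of edge deformations: indecomposability beyond pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Padrol and Poullot proved that a framework is Minkowski indecomposable if the pinning closure of a dependent set contains all its vertices. We strengthen this criterion in every dimension. The new criterion needs no dependent set to start from: it excludes the possible orders among the factors by which a deformation stretches the edges. It is necessary and sufficient for families on which pinning by faces makes no progress.

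We then study how far such criteria can go. For each $d\ge3$, it is coNP-hard to decide whether all realizations of a $d$-polytope are indecomposable, already on a family where our criterion is exact. Deciding whether all realizations are decomposable is coNP-hard for each $d\ge4$. For $d=3$ it reduces to a count that can be checked in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

A polytope $P\subset\R^d$ is \emph{decomposable} if it is a Minkowski sum $Q+R$ in which $Q$ is neither a point nor a translated dilate of $P$. Otherwise it is \emph{indecomposable}. Given coordinates, the distinction is a rank computation. The difficulty is to make it from combinatorial data, and Kallay~\cite{Kal82} showed that the face lattice does not always suffice. A combinatorial type is called \emph{combinatorially indecomposable} if all its realizations are indecomposable, \emph{combinatorially decomposable} if none is, and \emph{conditionally decomposable} otherwise.

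These classes have been determined for small polytopes~\cite{PY16,WY26}. Smilansky~\cite{Smi87} proved that a $3$-polytope is decomposable if $f_0>f_2$, and indecomposable if $f_2\ge2f_0-6$. Most other criteria grow an indecomposable piece of the graph until it reaches every facet~\cite{She63,Kal82,McM87,PY16}. The most general one is due to Padrol and Poullot~\cite[Theorem~A]{PP25}: a framework is indecomposable if it has a dependent set whose pinning closure is the whole vertex set. For recent applications and related constructions, see~\cite{HPS26,PV26}.

A deformation labels each edge with the factor by which it is stretched. The criteria above propagate equalities between labels. Convexity also imposes inequalities, and these can be contradictory even when no equality propagates. This leads to our main criterion.

\begin{thmUniv}[Theorem~\ref{thm:main}]\label{A}
If every admissible labeling of the edges of a framework is constant, then the framework is indecomposable.
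\end{thmUniv}

The definitions are in Section~\ref{sec:criterion}. In outline:
\begin{itemize}
\item A labeling is \emph{admissible} if it obeys a Radon rule and a pinning rule.
\item The \emph{pinning rule} alone gives back the theorem of Padrol and Poullot.
\item The \emph{Radon rule} says that, along a cycle, the vertices where the label rises cannot be strictly separated by a hyperplane from those where it falls.
\item For polytopes, part of these rules can be read from the face lattice. We call that part the \emph{sign test}. A type that passes it is combinatorially indecomposable.
\end{itemize}
Counting sign changes around a face goes back to Cauchy and Alexandrov~\cite{Ale05}, and Smilansky~\cite{Smi87} studied decomposability through affine dependences within facets. Theorem~\ref{A} combines these ideas with pinning.

In Section~\ref{sec:rect} we apply the test to \emph{rectifications}, the convex hulls of one point from each edge of a simple polytope.

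\begin{thmUniv}[Theorem~\ref{thm:rect}]\label{B}
Let $D$ be a product of two simple polytopes of positive dimension, with $\dim D\ge3$. The rectification of $D$ is combinatorially indecomposable if and only if it passes the sign test, if and only if the graph of $D$ is not bipartite.
\end{thmUniv}

When $D$ has no triangles, pinning by faces does not add a single vertex to the simplex facets of the rectification (Example~\ref{ex:stuck}). Our next result shows that no efficient propagation procedure can close this gap, unless $\mathrm P=\mathrm{NP}$. Polytopes are given by their face lattices.

\begin{thmUniv}[Theorem~\ref{thm:hard}]\label{C}
Fix the dimension $d$.
\begin{enumerate}
\item For $d\ge3$, it is coNP-hard to decide whether a $d$-polytope is combinatorially indecomposable. This holds within a family where that property is equivalent to passing the sign test.
\item For $d\ge4$, it is coNP-hard to decide whether a $d$-polytope is combinatorially decomposable.
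\end{enumerate}
\end{thmUniv}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, no criterion with short and efficiently checkable certificates covers all the types that pass the sign test. This applies in particular to strong chains and to sequences of pinning steps read from the face lattice.

The one case missing from Theorem~\ref{C} is tractable. For a set $X$ of facets, let $V(X)$ be the set of their vertices, and let $|F|$ be the number of vertices of a facet $F$.

\begin{thmUniv}[Theorem~\ref{thm:count}]\label{D}
A $3$-polytope has an indecomposable realization if and only if
\[\sum_{F\in X}(|F|-3)\le|V(X)|-4\qquad\text{for every set $X$ of at least two facets.}\]
In that case the indecomposable realizations form a dense open set.
\end{thmUniv}

This is the count of Sugihara and Whiteley for lifting generic plane pictures to polyhedra~\cite{Sug84,Whi89}. Section~\ref{sec:generic} gives a direct proof for convex realizations, whose lemmas we reuse in Section~\ref{sec:hard}. Generic frameworks among those carrying a stress are studied in~\cite{CGT23}.

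We prove the converse of the sign test only for the families in Theorems~\ref{B} and~\ref{C}. An exact criterion for combinatorial indecomposability of all $3$-polytopes remains open (Question~\ref{q}).

\section{A stronger indecomposability criterion}\label{sec:criterion}

\subsection{Preliminaries}

\subsubsection{Frameworks}
A \emph{framework} in $\R^d$ is a graph $(V,E)$ with a point $p_v\in\R^d$ for each vertex $v$. We assume that the graph is connected and that $p_v\ne p_w$ for every edge $vw$. Degenerate edges can be contracted without changing the deformation cone~\cite[Section~2.4]{PP25}.

A \emph{labeling} is a function $\lambda:E\to\R$. A \emph{displacement} with labeling $\lambda$ is a map $y:V\to\R^d$ such that
\[y_w-y_v=\lambda_{vw}(p_w-p_v)\qquad\text{for all }vw\in E.\]
A \emph{homothety} is a map $x\mapsto cx+b$, with any real $c$. The deformations of~\cite{PP25} are the displacements with $\lambda\ge0$, and every displacement becomes one after adding a large multiple of $p$. Hence the framework is \emph{indecomposable} exactly when every displacement has a constant labeling. A set $S\subseteq V$ is \emph{dependent} exactly when every displacement agrees on $S$ with a homothety.

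Following~\cite{PP25}, a \emph{flat} is a set of vertices inducing a connected subgraph. Its \emph{direction} is the linear span of the differences of its points. A vertex $v$ is \emph{pinned} by $S$ if the directions of the flats that contain $v$ and meet $S$ intersect in $\{0\}$. The \emph{pinning closure} $\cl(S)$ is obtained by repeatedly adding pinned vertices to $S$.

\subsubsection{Polytopes}
A polytope is indecomposable if and only if its graph is an indecomposable framework~\cite{She63,Kal82}. We identify its vertices with their positions and write $\hat v=(v,1)$. For each facet $F$, fix a nonzero linear functional $n_F$ on $\R^{d+1}$ that vanishes on the vectors $\hat v$ with $v\in F$.

For a displacement $y$, the number $n_F(y_v,0)$ is the same for all $v\in F$. We call it the \emph{offset} of $F$. Conversely, a map $y$ with a well-defined offset on each facet is a displacement, because the line of an edge is an intersection of facet hyperplanes.

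\subsection{Admissible labelings}

Let $v_1,\dots,v_k$ be a cycle, with indices modulo $k$. The \emph{jump} of a labeling $\lambda$ at $v_i$ is $\alpha_i=\lambda_{v_{i-1}v_i}-\lambda_{v_iv_{i+1}}$. Rearranging terms gives
\begin{equation}\label{eq:jump}
\sum_i\alpha_i=0,\qquad \sum_i\alpha_ip_{v_i}=\sum_i\lambda_{v_iv_{i+1}}(p_{v_{i+1}}-p_{v_i}).
\end{equation}

\begin{definition}
Fix a family $\mathcal S$ of dependent sets, possibly empty. A labeling $\lambda$ is \emph{admissible} if it obeys the following rules.
\begin{itemize}
\item \emph{Radon rule.} On every cycle where $\lambda$ is not constant, the convex hull of the points with positive jump meets the convex hull of the points with negative jump.
\item \emph{Pinning rule.} Suppose that $S\in\mathcal S$, or that $S$ is the vertex set of a connected subgraph on which $\lambda$ is constant. Then $\lambda$ is constant on the edges with both ends in $\cl(S)$.
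\end{itemize}
\end{definition}

\begin{theorem}\label{thm:main}
The labeling of every displacement is admissible. Consequently, if every admissible labeling is constant, then the framework is indecomposable.
\end{theorem}

\begin{proof}
Let $y$ be a displacement. The last sum in~\eqref{eq:jump} equals $\sum_i(y_{v_{i+1}}-y_{v_i})=0$. So the jumps form an affine dependence, which gives the Radon rule.

In both cases of the pinning rule, $y$ agrees on $S$ with a homothety. Subtracting it shifts all labels by a constant and makes $y$ vanish on $S$. If a flat contains $v$ and meets $S$, then summing along a path in the flat shows that $y_v$ lies in its direction. Hence $y$ vanishes at every vertex pinned by $S$, and by induction on $\cl(S)$. All the edges inside $\cl(S)$ now have label zero.
\end{proof}

If $S$ is dependent and $\cl(S)=V$, take $\mathcal S=\{S\}$. The pinning rule then forces every admissible labeling to be constant, and we recover~\cite[Theorem~A]{PP25}.

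\subsection{The sign test}

A labeling of a polytope obeys the \emph{four-vertex rule} if, around every $2$-face, its jumps either all vanish or change sign at least four times, ignoring zeros. Such a labeling is constant on every triangle. Around a quadrilateral, its jumps vanish or alternate in sign.

\begin{definition}
A polytope \emph{passes the sign test} if every labeling that obeys the four-vertex rule is constant on some connected subgraph that meets all the facets.
\end{definition}

\begin{corollary}\label{cor:test}
A polytope that passes the sign test is combinatorially indecomposable.
\end{corollary}

\begin{proof}
The test depends only on the face lattice. Consider an admissible labeling of any realization. Two disjoint arcs of vertices of a convex polygon are strictly separated by a line, so the Radon rule implies the four-vertex rule. A set that meets all the facets pins every vertex, so the pinning rule makes the labeling constant. Apply Theorem~\ref{thm:main}.
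\end{proof}

\section{Rectified polytopes}\label{sec:rect}

\subsection{Two constructions}

Let $D$ be a polytope of dimension at least $3$, and choose a point $w_e$ in the relative interior of each edge $e$.

If $D$ is simple, its \emph{rectification} is $R(D)=\conv\{w_e\}$. It arises by cutting off each vertex $p$ along the simplex spanned by the points $w_e$ with $e\ni p$. The \emph{block} of $p$ is the graph of this simplex.

If $D$ is any $3$-polytope, choose also an interior point $p'$ close to each vertex $p$. The \emph{capped rectification} $R^\circ(D)$ is the convex hull of all the points $w_e$ and $p'$. Its facets are:
\begin{itemize}
\item the polygons $\conv\{w_e:e\subset F\}$, for the facets $F$ of $D$;
\item the triangles $p'w_ew_f$, for consecutive edges $e,f$ at a vertex $p$.
\end{itemize}
Indeed, the plane of such a triangle is a small tilt of a facet plane about the line $w_ew_f$, and it leaves all the other points strictly on one side. The listed polygons close up to a sphere, so there are no other facets. The \emph{block} of $p$ is the union of the triangles at $p'$.

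In both constructions the combinatorial type depends only on that of $D$. The blocks partition the edges. The blocks of $p$ and $q$ meet only if $pq$ is an edge of $D$, and then only in $w_{pq}$. Each $2$-face of $D$ gives a $2$-face with one edge in the block of each of its vertices.

The edges of a block are linked by triangles. So a labeling that obeys the four-vertex rule takes a single value $t_p$ on the block of $p$. Moreover:
\begin{equation}\label{eq:quad}
\text{around a quadrilateral of $D$, the consecutive differences of $t$ vanish or alternate in sign.}
\end{equation}
The freedom in choosing the points $w_e$ gives a partial converse.

\begin{lemma}\label{lem:realize}
Let $y$ be a displacement of $D$ with labeling $\lambda$. Suppose that there are numbers $t_p$ such that $\lambda_{pq}$ lies strictly between $t_p$ and $t_q$ for every edge $pq$. Then the rectification, or capped rectification, of $D$ has a decomposable realization.
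\end{lemma}

\begin{proof}
For each edge $pq$, write $\lambda_{pq}=st_p+(1-s)t_q$ with $0<s<1$, and choose $w_{pq}=(1-s)p+sq$. The homotheties $h_p(x)=y_p+t_p(x-p)$ satisfy
\[h_q(w_{pq})-h_p(w_{pq})=\bigl(\lambda_{pq}-(1-s)t_q-st_p\bigr)(q-p)=0.\]
Applying $h_p$ on the block of $p$ therefore defines a displacement. Its labels are the numbers $t_p$, which are not all equal.
\end{proof}

\subsection{An exact criterion}

\begin{theorem}\label{thm:rect}
Let $D=A\times B$, where $A$ and $B$ are simple polytopes of positive dimension and $\dim D\ge3$. The following are equivalent:
\begin{enumerate}
\item $R(D)$ is combinatorially indecomposable;
\item the graph of $D$ is not bipartite;
\item $R(D)$ passes the sign test.
\end{enumerate}
\end{theorem}

\begin{proof}
If the graph is bipartite, apply Lemma~\ref{lem:realize} with $y=0$ and $t=\pm1$ on the two classes. Hence (1) implies (2).

Assume (2), and let $t$ satisfy~\eqref{eq:quad}. At a vertex $p$, every edge coming from $A$ spans a quadrilateral with every edge coming from $B$. So $t_q-t_p$ has the same sign for all neighbors $q$ of $p$. If this sign is zero at one vertex, it is zero everywhere by connectivity. Otherwise the local maxima and local minima of $t$ form a bipartition, which is excluded. Thus $t$ is constant, and (3) holds.

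Finally, (3) implies (1) by Corollary~\ref{cor:test}.
\end{proof}

\begin{example}\label{ex:stuck}
Let $D$ be the product of a pentagon and a $(d-2)$-cube, with $d\ge3$. Then $R(D)$ is combinatorially indecomposable. All its triangles lie in blocks, so a strong chain of triangles never leaves a block.

Pinning by faces does not leave a block either. Let $S$ be the vertex set of the block of $p$, and let $e$ be an edge of $D$ with $p\notin e$. At most $d-2$ facets of $D$ contain both $e$ and $p$. At most one end of $e$ is adjacent to $p$, since $D$ has no triangles. So at most $d-1$ facets of $R(D)$ contain $w_e$ and meet $S$, which is too few to pin $w_e$. This argument applies to every simple polytope $D$ without triangles.
\end{example}

\section{Generic realizations of $3$-polytopes}\label{sec:generic}

In this section $P$ is a $3$-polytope with vertex set $V$ and facet set $\Phi$, and facets are identified with their vertex sets. Any three of the vectors $\hat v$ are linearly independent, and so are any three of the functionals $n_F$. The \emph{incidence graph} on $V\cup\Phi$ is planar and bipartite. Recall that a simple planar bipartite graph with $N\ge3$ nodes has at most $2N-4$ arcs, with equality only if all its faces have length four.

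\subsection{Affine dependences in facets}

Let $\Dep(F)\subseteq\R^V$ be the space of affine dependences supported on $F$. For $X\subseteq\Phi$, put
\[C(X)=\bigoplus_{F\in X}\Dep(F),\qquad K(X)=\Bigl\{\alpha\in C(X):\sum_F\alpha_F=0\Bigr\}.\]
We write $\alpha_{vF}$ for the $v$-coordinate of $\alpha_F$. Let $L(X)$ be the space of functions on $V(X)$ that are affine on each facet of $X$. It is the annihilator of $\sum_{F\in X}\Dep(F)$, so
\begin{equation}\label{eq:exc}
\dim K(X)=\exc(X)+\dim L(X)-4,\qquad\text{where }\exc(X)=\sum_{F\in X}(|F|-3)-|V(X)|+4.
\end{equation}
If $|X|\ge2$, then $\dim L(X)\ge4$. The next lemma is a form of the description in~\cite{Smi87}.

\begin{lemma}\label{lem:K}
$P$ is indecomposable if and only if $K(\Phi)=0$.
\end{lemma}

\begin{proof}
Orient the facets coherently. The jumps $\alpha_{vF}$ of a labeling sum to zero around every facet and around every vertex. These two kinds of cycles bound the faces of the medial graph. Hence every array with these zero sums comes from a labeling, unique up to a constant. The facets generate the cycle space of the graph of $P$. So by~\eqref{eq:jump}, the labeling comes from a displacement exactly when $\alpha_F\in\Dep(F)$ for all $F$.
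\end{proof}

A set $S\subseteq\Phi$ is \emph{connected} if $S\cup V(S)$ is connected in the incidence graph. It is \emph{closed} if it contains every facet with at least three vertices in $V(S)$. The following count extends one of Steinitz~\cite{SR34}.

\begin{lemma}\label{lem:euler}
Let $\beta\in C(\Phi)$ and $f_v=\sum_F\beta_{vF}n_F$.
\begin{enumerate}
\item Let $S$ be empty, or connected and closed. If $f_v=0$ for all $v\notin V(S)$, then $\beta\in C(S)$.
\item If exactly four of the $f_v$ are nonzero, then one of these is proportional to some $n_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the subgraph formed by the incidences with $\beta_{vF}\ne0$. Its facets have degree at least $4$, and so do its vertices with $f_v=0$.

(1) Delete $S\cup V(S)$, and suppose that $N>0$ nodes remain. Let $m$ be the number of remaining facets that lost a neighbor. Each of them lost at most two, so at least $2N-m$ arcs remain. Put back $S\cup V(S)$, contracted to one node. This gives a simple planar bipartite graph with at least $2N$ arcs and at most $N+1$ nodes, a contradiction.

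(2) Otherwise the four exceptional vertices have degree at least $2$. A component that contains one of them, say $v$, has $N$ nodes and at least $2N-4$ arcs. So $v$ has degree $2$ and all faces have length four. Let $vFwF'$ and $vFw'F'$ be the two faces at $v$. Two facets share at most two vertices, so $w=w'$. Then $F$ has degree $2$, a contradiction.
\end{proof}

\subsection{The realization space}

Let $\mathcal R\subseteq(\R^3)^V$ be the space of realizations of the type of $P$. Near $P$ it is defined by the coplanarity of the facets, which amounts to $|F|-3$ determinantal equations for each $F$. We write velocities as $\dot v\in\R^3\times\{0\}$.

Suppose that four vertices are coplanar, with affine dependence $\delta$ and plane $\ker n$. The differential of their determinant is a nonzero multiple of $\sum_v\delta_vn(\dot v)$. So Lemma~\ref{lem:euler}(1), with $S=\emptyset$, shows that the defining equations have independent differentials. Therefore $\mathcal R$ is a manifold, with the following property.
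\begin{itemize}
\item[$(*)$] Let $f_v$ be functionals with $f_v(\hat v)=0$, such that $\sum_vf_v(\dot v)=0$ for every tangent vector to $\mathcal R$ at $P$. Then $f_v=\sum_F\beta_{vF}n_F$ for a unique $\beta\in C(\Phi)$.
\end{itemize}

Call a realization \emph{generic} if the dimensions of all the spaces $K(X)$, and the ranks of all quadruples of vectors $\hat v$ or of functionals $n_F$, are constant near it in $\mathcal R$. These functions are semicontinuous, so the generic realizations form a dense open set.

\begin{lemma}\label{lem:generic}
In a generic realization, four coplanar vertices lie on a common facet, and four facets with linearly dependent functionals have a common vertex.
\end{lemma}

\begin{proof}
Four coplanar vertices stay coplanar nearby. So $(*)$ applies to $f_v=\delta_vn$, and Lemma~\ref{lem:euler}(2) shows that $\ker n$ is a facet plane. The second claim follows by polarity, which locally identifies the realization spaces of $P$ and of its polar.
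\end{proof}

\subsection{The counting criterion}

\begin{theorem}\label{thm:count}
If $\exc(X)>0$ for some set $X$ of at least two facets, then every realization of $P$ is decomposable. Otherwise the indecomposable realizations form a dense open set.
\end{theorem}

The condition can be tested in polynomial time, since maximizing $\exc(X)$ over the sets containing two given facets is a minimum cut problem. The proof differentiates a linear relation that persists along $\mathcal R$, as in the theory of generic global rigidity~\cite{GHT10}.

\begin{proof}
The first claim follows from~\eqref{eq:exc} and Lemma~\ref{lem:K}, and the condition $K(\Phi)=0$ is open. So let $P$ be generic with $K(\Phi)\ne0$. We must find a set of positive excess.

Choose a minimal connected closed set $S$ with $K(S)\ne0$. Then $|S|\ge2$. If $\dim L(S)=4$, then $\exc(S)>0$ and we are done. Otherwise fix a function $z\in L(S)$ that is not affine. For $F\in S$, choose a functional $\xi_F$ with $\xi_F(\hat v)=z_v$ for all $v\in F$.

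\emph{Step 1: a family of operators on $K(S)$.}
By genericity, each $\alpha\in K(S)$ extends differentiably along any curve in $\mathcal R$ through $P$. Differentiating its defining equations gives
\[\sum_v\bigl(\dot\alpha_{vF}\hat v+\alpha_{vF}\dot v\bigr)=0,\qquad\sum_F\dot\alpha_{vF}=0.\]
Apply $\xi_F$ to the first equation and sum over $F$. The terms $\dot\alpha_{vF}z_v$ cancel, so $(*)$ applies to $f_v=\sum_F\alpha_{vF}\xi_F$. The resulting $\beta$ depends linearly on $\alpha$, and it lies in $C(S)$ by Lemma~\ref{lem:euler}(1). For $u\in\R^4$, the formula
\[(T_u\alpha)_F=\xi_F(u)\,\alpha_F-n_F(u)\,\beta_F\]
therefore defines an operator on $K(S)$. It depends linearly on $u$ and satisfies
\begin{equation}\label{eq:T}
(T_{\hat w}\alpha)_F=z_w\alpha_F\qquad\text{whenever }w\in F\in S.
\end{equation}

\emph{Step 2: a common eigenvector.}
Let $U$ be a minimal nonzero subspace invariant under all $T_u$. Let $B$ be the graph of the incidences $vF$ such that $\alpha_{vF}\ne0$ for some $\alpha\in U$. Its facets have degree at least $4$, and its vertices have degree at least $2$.

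We claim that $B$ has a vertex of degree $2$, or a vertex of degree $3$ on a $4$-cycle. Suppose not. In a component of $B$, give each node the charge $\deg-4$ and each face the charge $\mathrm{length}-4$. By Euler's formula the total is $-8$. Let each face of length $2j\ge6$ send $1/3$ to each of its $j$ corners at vertices. All charges are then nonnegative, a contradiction.

In either case, this vertex $v$ has a neighbor $F$ in $B$ such that all its other neighbors contain a common vertex $w\notin F$. Using $\sum_{F'}\alpha_{vF'}=0$ and~\eqref{eq:T}, we obtain
\[(T_{\hat x}\alpha)_{vF}=z_x\alpha_{vF}\qquad\text{for all }\alpha\in U\text{ and }x\in F\cup\{w\}.\]
These vectors $\hat x$ span $\R^4$, so the hyperplane $\{\alpha_{vF}=0\}$ of $U$ is invariant. By minimality, $U$ is a line. Thus $T_u\alpha=\eta(u)\alpha$ for some $\alpha\ne0$ and some linear functional $\eta$.

\emph{Step 3: a smaller set.}
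Let $S_\eta$ consist of the facets of $S$ on which $z_v=\eta(\hat v)$. By~\eqref{eq:T} we have $\alpha\in K(S_\eta)$, so $K(S')\neq0$ for some connected component $S'$ of $S_\eta$. A facet with three vertices in $V(S')$ belongs to $S$, hence to $S_\eta$, hence to $S'$. So $S'$ is closed. It differs from $S$ because $z$ is not affine. This contradicts the choice of $S$.
\end{proof}

\section{The complexity of conditional decomposability}\label{sec:hard}

We reduce from Not-All-Equal $3$-SAT, which is NP-complete~\cite{Sch78}. An instance consists of clauses of three literals on distinct variables. It is \emph{satisfiable} if some assignment gives each clause both a true and a false literal. The planar version is polynomial~\cite{Mor88}, so we need a way to cross wires. We also have to handle the sign $0$, as in the theory of sign-solvability~\cite{KLM84}.

\subsection{Networks}

A collection of signs in $\{+,0,-\}$ is \emph{balanced} if it is entirely zero or contains both $+$ and $-$.

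A \emph{network} is a $2$-connected plane graph, possibly with parallel edges, whose nodes have degree $3$ (\emph{forks}) or degree $4$ (\emph{gates}). Each edge is marked \emph{plain} or \emph{negating}. At each gate, one pair of opposite edges is distinguished. A \emph{state} gives a sign to each half-edge, subject to three rules.
\begin{itemize}
\item The two halves of a plain edge have equal signs. Those of a negating edge have opposite signs.
\item The three signs at a fork are equal.
\item At a gate, the distinguished half-edges have a common sign $x$, and $(x,y,z)$ is balanced, where $y$ and $z$ are the other two signs.
\end{itemize}

\begin{lemma}\label{lem:network}
From an instance of Not-All-Equal $3$-SAT one can construct, in polynomial time, a network with the following property. If the instance is satisfiable, there is a state without zeros. Otherwise the only state is zero.
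\end{lemma}

\begin{proof}
Draw one concentric circle $C_i$ for each variable. Its edges will be plain, and distinguished at every gate on it, so it carries a single sign $x_i$.

A \emph{double gate} on $C_i$ is a pair of consecutive gates. They receive signs $y$ and $-y$ from one side of the circle, and signs $y'$ and $-y'$ from the other side. Both $(x_i,y,y')$ and $(x_i,-y,-y')$ are balanced if and only if
\[y'=-y,\qquad\text{and }y\ne0\text{ whenever }x_i\ne0.\]
We place the following gadgets in disjoint sectors.

For each ordered pair of neighboring circles $C_i,C_j$, put a double gate on $C_i$. Join its gates to two forks on $C_j$, by one plain and one negating edge. On the other side of $C_i$, join the two gates to each other by a negating edge. This gadget says that $x_i\ne0$ implies $x_j\ne0$.

For each clause, on variables $i<j<k$, we may assume that the literal of $x_j$ is positive. Put a gate on $C_j$, and join it by radial paths to forks on $C_i$ and $C_k$. Where a path would cross a circle, insert a double gate. On each side of it, attach the path through a fork with one plain and one negating branch. Mark the paths so that the gate on $C_j$ receives the signs of the two other literals.

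The circles and the radial edges of the first gadgets form a $2$-connected graph. The remaining edges form trees, each attached at two or more distinct nodes. So the whole graph is $2$-connected.

A satisfying assignment extends to a state without zeros. Conversely, in any state the $x_i$ are all nonzero or all zero. In the first case they satisfy the instance. In the second case the state is zero.
\end{proof}

\subsection{From networks to polytopes}

A \emph{ladder} is a strip of quadrilaterals in which consecutive ones share a \emph{rung}. We turn a network into a plane graph $D$ in two steps.

\emph{Rings.} Replace each gate by an $8$-cycle, called a \emph{ring}, with consecutive arcs $a_1,\dots,a_8$. Attach edges to the middles of the arcs as follows. All new edges are plain.
\begin{itemize}
\item The two distinguished edges of the gate end at $a_1$ and $a_5$, from outside.
\item The edge with sign $y$ ends at a new fork, which is joined to $a_2$ and $a_4$ from outside.
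\item The edge with sign $z$ ends at a new fork, which is joined to $a_6$ and $a_8$ from outside.
\item Inside the ring there are two adjacent forks. One is joined to $a_1$ and $a_3$, and the other to $a_5$ and $a_7$.
\end{itemize}

\emph{Ladders.} Replace each fork by a quadrilateral, with one side reserved for each of its three edges. Replace each edge outside the rings' own arcs by a ladder of four or five quadrilaterals, whose end rungs are the corresponding sides or arcs.

Direct the arcs along each ring, and direct the sides of each fork quadrilateral alternately. If the signs alternate around every quadrilateral of a ladder, then the signs of its two end rungs agree or disagree according to the parity of its length. Choose the length so that they agree exactly when the edge is plain.

Every edge of $D$ lies in one of these quadrilaterals. We call the remaining faces \emph{large}. Each ring has six \emph{private} large faces, containing $a_2,a_3,a_4,a_6,a_7,a_8$ respectively. The other large faces correspond to the faces of the network. Four of them touch a given ring, in one vertex each, and they are distinct because the network is $2$-connected.

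All faces of $D$ are bounded by cycles, and two faces meet in at most a vertex or an edge. For a quadrilateral and a large face, this holds because the large faces on the two sides of a ladder, or around a fork or an arc, are distinct. Two large faces meet only at ring vertices. Each ring vertex lies in one inner and one outer large face, and different vertices give different pairs. Hence $D$ is $3$-connected. By Steinitz's theorem~\cite{SR34}, we may regard it as a $3$-polytope.

An \emph{edge signing} gives a sign to each directed edge of $D$, and changes sign when the direction is reversed. Call it \emph{consistent} if:
\begin{itemize}
\item around each ladder or fork quadrilateral, the signs vanish or alternate;
\item around each ring, the signs are balanced.
\end{itemize}
The first condition gives a common sign $x$ to $a_1,a_3,a_5,a_7$, a common sign $y$ to $a_2,a_4$, and a common sign $z$ to $a_6,a_8$. So consistent edge signings correspond to states. Zero corresponds to zero, and signings without zeros correspond to states without zeros.

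\begin{proposition}\label{prop:no}
If the only state is zero, then every labeling of $R^\circ(D)$ that obeys the four-vertex rule is constant.
\end{proposition}

\begin{proof}
Let $t_p$ be the label of the block of $p$. The signs of the differences $t_p-t_q$ form a consistent edge signing, by~\eqref{eq:quad} and because the differences around a ring sum to zero. So they all vanish.
\end{proof}

\begin{proposition}\label{prop:yes}
If there is a state without zeros, then $R^\circ(D)$ has a decomposable realization.
\end{proposition}

\begin{proof}
Take a generic realization of $D$, and orient its edges according to the state. We construct a displacement $\psi$ with labeling $\lambda$, and numbers $t_p$, such that $t_p>\lambda_{pq}>t_q$ whenever $p\to q$. Lemma~\ref{lem:realize} then applies.

Every vertex outside the rings is a source or a sink, because its edges are linked by quadrilaterals. At a ring vertex, the edges form two groups. Each group consists of an arc and the sides, at that vertex, of the quadrilaterals containing the arc. The edges of a group all point in or all point out.

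\emph{Step 1: near a ring.}
By symmetry, assume $y=-x$. Then the four vertices of the path $a_2a_3a_4$ are sources or sinks. Label $a_5,a_6,a_7,a_8,a_1$ by numbers that strictly decrease in the direction in which the odd arcs point.

No facet contains the four vertices of $a_2a_3a_4$. By Lemma~\ref{lem:generic}, the directions of these three arcs span $\R^3$. So we can choose their labels to make the labeled edge vectors of the ring sum to zero. This defines $\psi$ on the ring, up to translation.

On each quadrilateral that contains an arc, extend $\psi$ by the homothety with which it agrees on that arc. Let $N$ be the union of these quadrilaterals. Each facet that meets $N$ meets it in a connected set, so it has a well-defined offset.

The four large faces that touch the ring and are not private have no common vertex. By Lemma~\ref{lem:generic}, their functionals are independent. Adding the homothety $v\mapsto cv+b$ to $\psi$ changes the offset of $F$ by $n_F(b,-c)$. We can therefore make these four offsets zero. This shifts all the labels on $N$ by the same constant.

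\emph{Step 2: extension to $D$.}
Ladders have at least four quadrilaterals. So a facet that meets the sets $N$ of two different rings is a large face that is not private, and it receives offset zero from both. Give offset zero, for now, to all facets that have not received one.

Outside the rings, the only non-simple vertices are two corners of each fork quadrilateral. They have degree $4$. If the ladders are attached to consecutive sides $1,2,3$, these corners lie on the first quadrilaterals of ladders $1$ and $3$, respectively. Each of these two quadrilaterals contains no other non-simple vertex and misses every set $N$. Change its offset so that the four offset equations at its corner have a common solution. This is possible because the other three normals are independent.

The offset equations now have a solution at every vertex. They define a displacement $\psi$ of $D$ that extends those of Step 1.

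\emph{Step 3: the numbers $t_p$.}
Take $t_p$ larger than all labels at a source, and smaller than all labels at a sink. Any other vertex lies between two consecutive arcs of a directed path $a_5a_6a_7a_8a_1$ as in Step 1. All its incoming edges have the label of the incoming arc. All its outgoing edges have the smaller label of the outgoing arc. Choose $t_p$ strictly between these two labels.
\end{proof}

\subsection{The hardness theorem}

Let $P=R^\circ(D)$. Choose an affine function $\ell$ that is nonnegative on $P$ and vanishes on it only at one vertex. For $d\ge3$, define
\[W_d=\Bigl\{(u,s)\in P\times\R_{\ge0}^{d-3}:\ \textstyle\sum_is_i\le\ell(u)\Bigr\}.\]
Thus $W_3=P$. The type of $W_d$ depends only on the type of $P$ and on the chosen vertex. Its face $\{s=0\}$ is a copy of $P$ and meets every facet.

For $d\ge4$, let $Z_d$ be the prism over $W_{d-1}$ with a vertex stacked on each base. This imitates Kallay's twice-stacked cube~\cite{Kal82}. For fixed $d$, both face lattices can be computed in polynomial time.

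\begin{theorem}\label{thm:hard}
If the instance is satisfiable, then $W_d$ and $Z_d$ are conditionally decomposable. If it is not, then $W_d$ passes the sign test and $Z_d$ is combinatorially decomposable.
\end{theorem}

Together with Corollary~\ref{cor:test}, this proves Theorem~\ref{C}.

\begin{proof}
\emph{The polytope $W_d$.}
If the instance is not satisfiable, Proposition~\ref{prop:no} shows that every labeling obeying the four-vertex rule is constant on the face $P$. So $W_d$ passes the sign test.

If it is satisfiable, Proposition~\ref{prop:yes} gives a realization with a nontrivial decomposition $P=Q+Q'$. Apply the construction of $W_d$ to $Q$ and to $Q'$, shifting $\ell$ to have minimum zero on each. The two resulting polytopes sum to $W_d$, so $W_d$ is decomposable.

On the other hand, $P$ always satisfies the count of Theorem~\ref{thm:count}. Let $X$ contain $m$ facets that come from facets of $D$. The other facets in $X$ are triangles. If $m\le1$, then $\exc(X)\le0$ is immediate. If $m\ge2$, then $\exc(X)\le e-3m+4$, where $e$ is the number of edges of $D$ shared by two of these facets, and $e\le3m-4$ by planarity. So $P$ has an indecomposable realization. By pinning, $W_d$ has one too.

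\emph{The polytope $Z_d$, satisfiable case.}
The straight prism gives a decomposable realization. Since $W_{d-1}$ has a decomposable realization, it has two realizations with the same normal fan that are not homothetic. Place them in parallel hyperplanes, take the convex hull, and stack on both bases. We call the edges between the two bases \emph{vertical}.

A displacement agrees with a homothety on each of the two pyramids. If these homotheties differ, then all vertical edges are parallel, or their lines pass through the zero of the difference. The two bases would then be homothetic. So this realization is indecomposable.

\emph{The polytope $Z_d$, unsatisfiable case.}
Take any realization. Let $a_vb_v$ be the vertical edge over the vertex $v$ of $W_{d-1}$. For an edge $e=vw$, the diagonals of the quadrilateral $a_va_wb_wb_v$ cross. This gives a vector, unique up to a positive factor,
\[c_e=\rho\hat a_v-\sigma\hat b_v=\rho'\hat a_w-\sigma'\hat b_w,\qquad\rho,\sigma,\rho',\sigma'>0.\]
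For edges $e,f$ at $v$ we have $c_f=kc_e+\tau\hat b_v$ with $k>0$. Call the sign of $\tau$ the \emph{turn} from $e$ to $f$. Composing these relations around a cycle that starts with $e$ gives
\begin{equation}\label{eq:turn}
(1-\kappa)\,c_e=\sum_v\tau_v\hat b_v,
\end{equation}
where $\kappa>0$ and $\tau_v$ has the sign of the turn at $v$.

Neither $c_e$ nor $-c_e$ lies in the cone over $Z_d$, because $a_vb_v$ is an edge. So the turns around any cycle are balanced. If the cycle bounds a $2$-face, then $c_e$ is not in the span of its vectors $\hat b_v$. In that case $\kappa=1$, and $\tau$ is an affine dependence of a convex polygon. So the turns vanish on triangles, and they vanish or alternate on quadrilaterals.

Consequently the ray of $c_e$ is constant on each block of $P$, and the turns at the points $w_{pq}$ form an edge signing of $D$. It is consistent: for a ring, use a cycle of $P$ through its eight blocks. So the signing is zero, and all edges of $P$ give the same ray, spanned by a vector $c=(o,\gamma)\in\R^d\times\R$.

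Every facet of $W_{d-1}$ meets $P$. Hence $n_F(c)=0$ for every side facet $F$ of the prism. The line of a vertical edge is an intersection of such facet hyperplanes, so $c$ lies in the span of $\hat a_v$ and $\hat b_v$ for every $v$. It follows that $\gamma a_v-o$ is parallel to $a_v-b_v$.

Apply $u\mapsto\gamma u-o$ on the pyramid containing the points $a_v$, and the zero map on the other pyramid. This is a displacement that is not a homothety. So the realization is decomposable.
\end{proof}

Theorem~\ref{thm:hard} excludes efficient criteria, but it leaves room for exact combinatorial ones.

\begin{question}\label{q}
Can further combinatorial rules be added to the sign test so that it characterizes the combinatorially indecomposable $3$-polytopes? In particular, is the existence of a decomposable realization of a $3$-polytope in NP?
\end{question}

\end{document}
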